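\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Realization of Riemannian pseudogroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{H}$ be a complete pseudogroup of local isometries whose space of orbit closures is compact. Its orbit closures in the frame bundle are modeled on a dense subgroup $\Gamma$ of a Lie group $G$. We show that $\mathcal{H}$ is the holonomy pseudogroup of a foliation with contractible holonomy covers on a closed orbifold if $\Gamma$ is polycyclic, or if $\Gamma$ is a projection of a uniform lattice and $G$ has no compact simple quotient. For solvable $G$, the first condition is also necessary. In particular, Haefliger's realization question has a positive answer for Riemannian pseudogroups of subexponential growth and for those with virtually polycyclic fundamental group.
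\end{abstract}

\maketitle

\section{Introduction}

A pseudogroup is \emph{realizable} if it is equivalent to the holonomy pseudogroup of a foliation on a closed manifold. Haefliger \cite{Haefliger 2}, \cite{Haefliger 4} observed that realizable pseudogroups are compactly generated, and asked whether the converse holds. Meigniez \cite{Meigniez 2} gave a counterexample which is not Riemannian. The best realization one can hope for is a \emph{classifying} foliation in the sense of \cite{Haefliger 1}, that is, one whose leaves have contractible holonomy covers. For Riemannian pseudogroups, positive results are known in several situations. Haefliger \cite{Haefliger 1} constructed classifying foliations for finitely generated dense subgroups of simply connected nilpotent Lie groups. Meigniez \cite{Meigniez 1} realized the finitely generated subgroups of simply connected solvable Lie groups which contain a uniform polycyclic subgroup. These two results concern Lie foliations. Haefliger and Salem \cite{Haefliger Salem} constructed classifying foliations on closed orbifolds for Killing foliations, whose Molino sheaf is constant and hence abelian. In general, the orbit closures of a Riemannian pseudogroup have varying dimension, and they form a family which has monodromy and need not come from an action of any group. In this paper, we show that these global features never obstruct realization if a single orbit closure is of polycyclic type, or is homogeneous without compact factors. This determines which Riemannian pseudogroups with solvable structural Lie algebra have a classifying foliation on a closed orbifold.

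Our references for Riemannian pseudogroups are \cite{Haefliger 2}, \cite{Haefliger 3} and \cite{Salem 2}. Let $\mathcal{H}$ be a pseudogroup of local isometries of a $q$-dimensional Riemannian manifold $T$. We always assume that the orbit space is connected. $\mathcal{H}$ is \emph{complete} if any two points of $T$ have neighborhoods $O$ and $O'$ such that each germ of $\mathcal{H}$ with source in $O$ and target in $O'$ extends to an element of $\mathcal{H}$ defined on $O$. We call $\mathcal{H}$ \emph{cocompact} if it is complete and its space of orbit closures is compact. Compact generation implies cocompactness (Lemma \ref{Lemma : Compact generation}). On each orbit closure in the orthonormal frame bundle of $T$, a complete $\mathcal{H}$ is equivalent to the action by left translations of a dense subgroup $\Gamma$ on a connected and simply connected Lie group $G$. We call $(G,\Gamma)$ the \emph{structural pair} of $\mathcal{H}$.

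Let $\mathcal{G}$ be the groupoid of germs of $\mathcal{H}$. A \emph{closed classifying orbifold} of $\mathcal{H}$ is given by a surjective submersion $E \longrightarrow T$ with contractible fibers and a smooth proper action of $\mathcal{G}$ on $E$ with compact quotient. The fibers project to the leaves of a Riemannian foliation on the closed orbifold $E/\mathcal{G}$. Its holonomy pseudogroup is $\mathcal{H}$, and the holonomy covers of its leaves are the fibers of $E$. Every classifying foliation for $\mathcal{H}$ on a closed orbifold arises in this way, $E$ being the space of germs of distinguished submersions to $T$ (see \cite{Haefliger 1}). If the action is free, we speak of a \emph{closed classifying manifold}.

\begin{thm}\label{Theorem : Solvable}
Let $\mathcal{H}$ be a cocompact Riemannian pseudogroup with structural pair $(G,\Gamma)$, where $G$ is solvable. The following are equivalent:
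\begin{enumerate}
\item $\mathcal{H}$ has a closed classifying orbifold.
\item $\Gamma$ is polycyclic.
\item $\Gamma$ is finitely generated, and the eigenvalues of $\Ad(\gamma)$ are algebraic integers for all $\gamma \in \Gamma$.
\end{enumerate}
In this case $E$ can be chosen to be a fiber bundle with fiber $\mathbb{R}^{d}$, where $d + \dim G$ is the Hirsch length of $\Gamma$.
\end{thm}

\noindent The main step is Proposition \ref{Proposition : Abelianization}. It lifts the pseudogroup to an affine bundle in such a way that $G$ is replaced by $[G,G]$ and cocompactness is kept. Locally this lift is evident. We encode the local lifts by cocycles which form a convex set, so that they can be patched together and averaged over $O(q)$.

The closest earlier work besides \cite{Haefliger Salem} is that of Haefliger and Porto F. Silva \cite{Haefliger Porto}, who classify complete pseudogroups preserving a parallelism and apply Mal'cev's theory when $\Gamma$ is finitely generated and nilpotent. We use their description of such pseudogroups, and we claim no novelty for the parallelizable nilpotent case. The torus $(\Gamma \otimes \mathbb{R})/\Gamma$ appears in \cite{Haefliger Salem} for abelian $\Gamma$. The action of $\Aut(G,\Gamma)$ on the corresponding vector spaces along the derived series was used by Nozawa \cite{Nozawa} to prove an integrality lemma, which we need as well.

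The pair $(G,\Gamma)$ is \emph{homogeneous} if there are a connected Lie group $\widehat{G}$, a uniform lattice $\widehat{\Gamma}$ in $\widehat{G}$ and a surjective homomorphism $\widehat{G} \longrightarrow G$ which maps $\widehat{\Gamma}$ onto $\Gamma$. These are the pairs given by the homogeneous Lie foliations with dense leaves (see \cite{Ghys}). Combining the above construction with Mostow rigidity, we obtain a result without solvability:

\begin{thm}\label{Theorem : Homogeneous}
Let $\mathcal{H}$ be a cocompact Riemannian pseudogroup whose structural pair $(G,\Gamma)$ is homogeneous. If $G$ has no compact simple quotient, then $\mathcal{H}$ has a closed classifying orbifold, for which $E$ is a fiber bundle whose fiber is a Euclidean space.
\end{thm}

\noindent The condition on $G$ cannot be removed (see Section \ref{Section : Compact quotients}). The two theorems have the following consequences.

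\begin{cor}\label{Corollary : Manifolds}
Let $\mathcal{H}$ be a cocompact Riemannian pseudogroup. Assume that $\Gamma$ is polycyclic, or that $(G,\Gamma)$ is homogeneous and $G$ has no compact simple quotient. Then, for every $k$, there is a Riemannian foliation on a closed manifold with holonomy pseudogroup $\mathcal{H}$ and with $k$-connected holonomy covers. Moreover $\mathcal{H}$ has a closed classifying manifold if and only if all isotropy groups of $\mathcal{G}$ are torsion free.
\end{cor}

\begin{cor}\label{Corollary : Haefliger}
Let $\mathcal{H}$ be a compactly generated Riemannian pseudogroup. Assume one of the following:
\begin{enumerate}
\item $G$ is nilpotent.
\item The orbits of $\mathcal{H}$ have subexponential growth.
\item The fundamental group of $\mathcal{H}$ is virtually polycyclic.
\end{enumerate}
Then $\mathcal{H}$ is realizable and has a closed classifying orbifold.
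\end{cor}

\noindent We do not decide Haefliger's question for arbitrary Riemannian pseudogroups. For foliations which are given in advance, we get an extension of the pullback theorems of \cite{Haefliger 1} and \cite{Haefliger Salem}:

\begin{cor}\label{Corollary : Pullback}
Let $\mathcal{F}$ be a Riemannian foliation on a closed connected manifold $M$. If the leaves have subexponential growth or $\pi_{1}M$ is virtually polycyclic, then $\mathcal{F}$ is the pullback, by a transverse smooth map, of a classifying foliation with the same holonomy pseudogroup on a closed orbifold.
\end{cor}

\section{Equivariant bundles over parallelizable pseudogroups}

In this section, $G$ is a connected and simply connected Lie group, $\Gamma$ is a dense subgroup of $G$, and $K$ is a compact Lie group. We write $\Aut(G,\Gamma)$ for the discrete group of automorphisms $a$ of $G$ with $a(\Gamma)=\Gamma$, and $\Int(\gamma)$ for the conjugation by $\gamma$. Manifolds are not assumed to be connected. The word ``extension'' below is taken from \cite{Haefliger Porto}.

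\begin{defn}
An extension of type $(G,\Gamma)$ consists of a manifold $P$, a pseudogroup $\mathcal{H}_{P}$ on $P$ and a surjective submersion $p \colon P \longrightarrow W$ onto a closed manifold, constant on the orbits, with the following property. Each point of $W$ has an open neighborhood $U$ such that there is an equivalence, commuting with the projections to $U$, from $\mathcal{H}_{P}|_{p^{-1}(U)}$ to the pseudogroup generated by the action $\gamma(g,u)=(\gamma g,u)$ of $\Gamma$ on $G \times U$. Such an equivalence is called an atlas over $U$.

A $K$-extension is an extension with smooth right actions of $K$ on $P$ and $W$ such that $p$ is equivariant and the diffeomorphism
\begin{equation}
\Theta \colon P \times K \longrightarrow P \times K, \qquad \Theta(x,k)=(xk,k)
\end{equation}
preserves the pseudogroup generated by the maps $h \times \id_{K}$ for $h \in \mathcal{H}_{P}$.
\end{defn}

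With this pseudogroup, $P \times K$ is an extension over $W \times K$, and $\Theta$ is an automorphism of it. We use Molino's structure theorem \cite{Molino} in its version for pseudogroups.

\begin{thm}[Haefliger \cite{Haefliger 2}, Salem \cite{Salem 1}, \cite{Salem 2}]\label{Theorem : Structure}
Let $\mathcal{H}$ be a cocompact Riemannian pseudogroup on $T$ with structural pair $(G,\Gamma)$. Let $P$ be the orthonormal frame bundle of $T$, with the pseudogroup generated by the differentials of the elements of $\mathcal{H}$. Then $P$ is an extension of type $(G,\Gamma)$ over its space of orbit closures.
\end{thm}

\noindent Since differentials commute with the action of $O(q)$, this is an $O(q)$-extension.

Let $P$ be an extension. The members of an atlas are open embeddings $(\varphi,p) \colon O \longrightarrow G \times U$, where $O$ is open in $P$. We call $\varphi$ a \emph{chart}. Atlases are taken to be maximal. As $\Gamma$ acts freely on $G$, a germ of $\mathcal{H}_{P}$ is determined by its source $x$ and its target $y$. We denote it by $(x,y)$, and we denote the \'{e}tale groupoid of these germs by $R$. If $\varphi$ and $\varphi'$ are charts of one atlas defined at $x$ and $y$ respectively, then $(x,y)$ belongs to $R$ if and only if
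\begin{equation}\label{Equation : Arrow}
p(x)=p(y) \quad \text{and} \quad \gamma=\varphi'(y)\varphi(x)^{-1} \in \Gamma.
\end{equation}
In this case the germ $h=(x,y)$ satisfies $\varphi' \circ h=\gamma\varphi$. In particular $\gamma$ is locally constant on $R$.

The next lemma is essentially Proposition II.1.4 of \cite{Haefliger Porto}.

\begin{lem}\label{Lemma : Transition}
Let $\mathfrak{A}$ and $\mathfrak{A}'$ be atlases over an open ball $U$. There are $a \in \Aut(G,\Gamma)$ and a smooth map $b \colon U \longrightarrow G$ such that the charts of $\mathfrak{A}'$ are the maps
\begin{equation}\label{Equation : Transition}
\varphi'=a(\varphi)\, b(p),
\end{equation}
where $\varphi$ runs over the charts of $\mathfrak{A}$. Any two charts defined at a point $x$, from any atlases, are related near $x$ by a formula \eqref{Equation : Transition}, in which $a$ is unique.
\end{lem}

\begin{proof}
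Consider the germs of the maps $(\varphi',p) \circ (\varphi,p)^{-1}$, where $\varphi$ is a chart of $\mathfrak{A}$ and $\varphi'$ is a chart of $\mathfrak{A}'$. The group $\Gamma$ acts simply transitively, by composition on the left, on those with a given source. So these germs form a covering space of $G \times U$. It is trivial because $G \times U$ is simply connected. A section is a smooth map $f \colon G \times U \longrightarrow G \times U$ over $U$. For $\gamma \in \Gamma$, the map $f \circ \gamma$ is another section, and thus $f \circ \gamma=a(\gamma) \circ f$ for some $a(\gamma) \in \Gamma$. Exchanging the atlases gives a map $f'$ such that $f' \circ f$ and $f \circ f'$ belong to $\Gamma$. Therefore $f$ is a diffeomorphism and $a$ is an automorphism of $\Gamma$. Write $f(g,u)=(a_{u}(g)b(u),u)$ with $a_{u}(e)=e$. Each $a_{u}$ is a diffeomorphism of $G$ which extends $a$. By the density of $\Gamma$, it is an automorphism and does not depend on $u$. This proves the first assertion.

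Two charts of one atlas differ near $x$ by some $\gamma \in \Gamma$, and $\gamma\varphi=\Int(\gamma)(\varphi)\,\gamma$. Together with the first assertion, this gives the existence in the second one. If $x_{1}$ and $x_{2}$ are near $x$ in the same fiber of $p$, then $\varphi'(x_{1})\varphi'(x_{2})^{-1}=a(\varphi(x_{1})\varphi(x_{2})^{-1})$. This determines $a$ near $e$, hence everywhere.
\end{proof}

Now let $P$ be a $K$-extension. An \emph{equivariant bundle} over $P$ is a smooth fiber bundle $Z \longrightarrow P$ with a smooth action $(x,y) \colon Z_{x} \longrightarrow Z_{y}$ of $R$ and a smooth action of $K$ covering the action on $P$, such that
\begin{equation}
((x,y) \cdot z)k=(xk,yk) \cdot (zk).
\end{equation}
The elements of $\mathcal{H}_{P}$ then lift to $Z$. Their lifts generate a pseudogroup $\mathcal{H}_{Z}$ with groupoid of germs $R \times_{P} Z$, and $\mathcal{H}_{Z}$ inherits the condition on $\Theta$.

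\begin{lem}\label{Lemma : Associated bundle}
Let $\Aut(G,\Gamma)$ act on a manifold $Y$ by diffeomorphisms. There is an equivariant bundle $Y_{P}$ over $P$ with fiber $Y$, trivialized by each chart over its domain, with the following properties:
\begin{enumerate}
\item The change of charts \eqref{Equation : Transition} changes the coordinate in $Y$ by $a$.
\item In the situation of \eqref{Equation : Arrow}, the germ $(x,y)$ acts on $Y$ by $\Int(\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Define a point of $Y_{P}$ over $x$ to be a function $\eta$ from the set of germs of charts at $x$ to $Y$ such that $\eta(a(\varphi)b(p))=a\eta(\varphi)$. By Lemma \ref{Lemma : Transition}, evaluation at a chart trivializes $Y_{P}$, and the transition functions are locally constant. Both $R$ and $K$ act by transporting charts, and these actions are compatible. Property (2) follows from $\varphi' \circ h=\Int(\gamma)(\varphi)\,\gamma$.

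It remains to see that the action of $K$ is smooth. If $\varphi$ and $\varphi_{1}$ are charts at $x_{0}$ and $x_{0}k_{0}$, then $\varphi(x)$ and $\varphi_{1}(xk)$ are charts of $P \times K$ at $(x_{0},k_{0})$. By Lemma \ref{Lemma : Transition}, we have $\varphi_{1}(xk)=a(\varphi(x))\,b(p(x),k)$ near $(x_{0},k_{0})$ with $a$ constant. So the action on the coordinate in $Y$ is locally independent of $(x,k)$.
\end{proof}

The following lemma identifies the type of an equivariant bundle from its local form.

\begin{lem}\label{Lemma : New type}
Let $J$ be a Lie group which contains $\Gamma$ as a dense subgroup and whose identity component $J^{0}$ is simply connected. Let $J$ act smoothly, freely and properly on a manifold $X$ with compact quotient. Let $Z$ be an equivariant bundle over $P$. Assume that each point of $W$ has a neighborhood $U$ over which $\mathcal{H}_{Z}$ is equivalent to the action of $\Gamma$ on $X \times U$, compatibly with the projections to $U$. Then $Z$ is a $K$-extension of type $(J^{0},\Gamma \cap J^{0})$.
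\end{lem}

\begin{proof}
The orbit closures of $\Gamma$ in $X \times U$ are the orbits of $J$. Hence the equivalence gives a surjective submersion from the part of $Z$ over $U$ to $(J \backslash X) \times U$, whose fibers are the orbit closures of $\mathcal{H}_{Z}$. Two surjective submersions with the same fibers differ by a diffeomorphism. Therefore the space $W_{1}$ of orbit closures of $\mathcal{H}_{Z}$ is a smooth fiber bundle over $W$ with fiber $J \backslash X$. In particular it is a closed manifold. The action of $K$ permutes the orbit closures. The induced action on $W_{1}$ is smooth because $Z \longrightarrow W_{1}$ is a surjective submersion.

The preimage in $X$ of a small open subset $B$ of $J \backslash X$ is equivariantly diffeomorphic to $J \times B$. The open subset $J^{0} \times B \times U$ of $J \times B \times U$ meets every orbit of $\Gamma$, and the pseudogroup induced on it is generated by $\Gamma \cap J^{0}$. This gives an atlas over $B \times U$.
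\end{proof}

\section{Reduction to the commutator subgroup}

Put $G'=[G,G]$. Since $G$ is simply connected, $G'$ is closed and simply connected, and $G/G'$ is a vector group. We denote the image of $g$ in $G/G'$ by $\bar{g}$. The group $\Gamma'=\Gamma \cap G'$ contains $[\Gamma,\Gamma]$, so it is dense in $G'$. The group $\Lambda=\Gamma/\Gamma'$ is a dense subgroup of $G/G'$.

\begin{prop}\label{Proposition : Abelianization}
Let $P$ be a $K$-extension of type $(G,\Gamma)$. If $\Lambda$ is finitely generated, then there is an equivariant bundle over $P$ which is a $K$-extension of type $(G',\Gamma')$ and whose fiber is a Euclidean space of dimension $\rank \Lambda - \dim G/G'$.
\end{prop}

\begin{proof}
Put $V=\Lambda \otimes \mathbb{R}$, so that $\Lambda$ is a lattice in $V$. For $\gamma \in \Gamma$, let $[\gamma] \in V$ be its class in $\Lambda$. The inclusion of $\Lambda$ in $G/G'$ extends to a linear surjection $\sigma \colon V \longrightarrow G/G'$. Let $L$ be its kernel. The group $\Aut(G,\Gamma)$ acts linearly on $V$ and $G/G'$, the map $\sigma$ is equivariant, and each $\Int(\gamma)$ acts trivially. Lemma \ref{Lemma : Associated bundle} gives an equivariant vector bundle $L_{P}$. We identify its fibers along each orbit by the action of $R$. All charts of an atlas over $U$ define the same trivialization of $L_{P}$ over $p^{-1}(U)$, and $R$ acts trivially in it. We will twist this action by a cocycle.

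We define the cocycles to be used. A \emph{lift} of an atlas assigns to each of its charts $\varphi$ a smooth map $\psi_{\varphi}$ from the domain of $\varphi$ to $V$, such that
\begin{equation}\label{Equation : Lift}
\sigma \circ \psi_{\varphi}=\bar{\varphi}, \qquad \psi_{\varphi'}(x)-\psi_{\varphi}(x)=[\varphi'(x)\varphi(x)^{-1}]
\end{equation}
wherever $\varphi$ and $\varphi'$ are both defined. For $(x,y) \in R$ over $U$, choose charts $\varphi$ at $x$ and $\varphi'$ at $y$ in the atlas, and put
\begin{equation}\label{Equation : Cocycle}
c_{\psi}(x,y)=\psi_{\varphi}(x)+[\varphi'(y)\varphi(x)^{-1}]-\psi_{\varphi'}(y).
\end{equation}
By \eqref{Equation : Lift}, this lies in $L$ and does not depend on the two charts. It is smooth on $R$ and satisfies
\begin{equation}\label{Equation : Cocycle identity}
c_{\psi}(x,y)+c_{\psi}(y,z)=c_{\psi}(x,z).
\end{equation}
We regard $c_{\psi}(x,y)$ as an element of $(L_{P})_{x}$ through the trivialization given by the atlas. A function $c$ on $R$ with $c(x,y) \in (L_{P})_{x}$ is called \emph{admissible} if, over a neighborhood of each point of $W$, it is equal to $c_{\psi}$ for a lift $\psi$ of some atlas.

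We show that the atlas in this definition can be prescribed. Let $\mathfrak{A}$ and $\mathfrak{A}'$ be atlases over a ball $U$, related by \eqref{Equation : Transition}, and let $\psi$ be a lift of $\mathfrak{A}$. Fix a linear section $s$ of $\sigma$. For $\varphi'=a(\varphi)b(p)$, put
\begin{equation}
\psi'_{\varphi'}=a\psi_{\varphi}+s(\bar{b}(p)).
\end{equation}
The factors $b(p)$ cancel in the quotients which appear in \eqref{Equation : Lift} and \eqref{Equation : Cocycle}. So $\psi'$ is a lift of $\mathfrak{A}'$, and $c_{\psi'}=ac_{\psi}$. The two trivializations of $L_{P}$ also differ by $a$. Thus $c_{\psi}$ and $c_{\psi'}$ are the same function with values in $L_{P}$.

We show that an admissible function exists. First, every atlas has a lift. Indeed, choose charts $\varphi_{\alpha}$ whose domains cover $p^{-1}(U)$ and a subordinate partition of unity $\{\tau_{\alpha}\}$, and put
\begin{equation}
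\psi_{\varphi}(x)=\sum_{\alpha}\tau_{\alpha}(x)\Big(s(\bar{\varphi}_{\alpha}(x))+[\varphi(x)\varphi_{\alpha}(x)^{-1}]\Big).
\end{equation}
Next, cover $W$ by finitely many open sets $U_{i}$ with atlases, choose lifts of them, and let $c_{i}$ be the resulting functions. Let $\{\rho_{i}\}$ be a partition of unity on $W$ subordinate to $\{U_{i}\}$, and put $c=\sum_{i}(\rho_{i} \circ p)c_{i}$. Fix $w \in W$ and an atlas near $w$. By the previous paragraph, over a small neighborhood of $w$ we have $c_{i}=c_{\psi^{i}}$ for lifts $\psi^{i}$ of this one atlas, for all $i$ such that $w$ is in the support of $\rho_{i}$. The conditions \eqref{Equation : Lift} are affine, so $\psi=\sum_{i}(\rho_{i} \circ p)\psi^{i}$ is a lift near $w$. Since $p(x)=p(y)$ in \eqref{Equation : Cocycle}, we have $c_{\psi}=c$. Hence $c$ is admissible.

We show that the average
\begin{equation}
\hat{c}(x,y)=\int_{K}c(xk,yk)k^{-1}\,dk
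\end{equation}
with respect to the normalized Haar measure is admissible. Regard $c$ as an admissible function for the extension $P \times K$, independent of $k$. The integrand is its pullback by the automorphism $\Theta$, so it is admissible for $P \times K$ too. Fix $w \in W$ and an atlas $\mathfrak{A}$ near $w$. Let $\mathfrak{A}_{K}$ be the atlas of $P \times K$ generated by the charts $\varphi \circ \pr$, where $\varphi$ is a chart of $\mathfrak{A}$ and $\pr$ is the projection to $P$. For each $k \in K$, the integrand comes from a lift of $\mathfrak{A}_{K}$ over a neighborhood of $(w,k)$. Since $K$ is compact, we can combine finitely many of these lifts by a partition of unity on $K$. We get a neighborhood $U$ of $w$ and a lift $\psi$ of $\mathfrak{A}_{K}$ over $U \times K$ such that $c_{\psi}$ is the integrand. Then
\begin{equation}
\hat{\psi}_{\varphi}(x)=\int_{K}\psi_{\varphi \circ \pr}(x,k)\,dk
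\end{equation}
is a lift of $\mathfrak{A}$ over $U$, and $c_{\hat{\psi}}=\hat{c}$ there. By the invariance of the Haar measure, $\hat{c}(xk,yk)=\hat{c}(x,y)k$.

Let $Z$ be the bundle $L_{P}$ with its original action of $K$ and with the new action
\begin{equation}
(x,y) \cdot \ell=\ell+\hat{c}(x,y)
\end{equation}
of $R$. By \eqref{Equation : Cocycle identity} and the invariance of $\hat{c}$, it is an equivariant bundle. We determine its local form. Consider the Lie groups
\begin{equation}
X=\{(g,v) \in G \times V \ | \ \bar{g}=\sigma(v)\}, \qquad J=\{(g,v) \in X \ | \ v \in \Lambda\}.
\end{equation}
The subgroup $J$ is closed, so its action on $X$ by left translations is free and proper. The quotient is the torus $V/\Lambda$, and $J^{0}=G' \times \{0\}$. Embed $\Gamma$ in $J$ by $\gamma \longmapsto (\gamma,[\gamma])$. Then $\Gamma \cap J^{0}=\Gamma'$ and $\Gamma$ meets every component of $J$. Hence $\Gamma$ is dense in $J$.

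Let $\hat{c}=c_{\psi}$ over $U$, where $\psi$ is a lift of an atlas. For each chart $\varphi \colon O \longrightarrow G$ of this atlas, define
\begin{equation}
\Phi_{\varphi} \colon O \times L \longrightarrow X \times U, \qquad \Phi_{\varphi}(x,\ell)=\big(\varphi(x),\ \psi_{\varphi}(x)+\ell,\ p(x)\big).
\end{equation}
This is a diffeomorphism from $Z|_{O}$ onto the preimage of $(\varphi,p)(O)$ in $X \times U$. In the situation of \eqref{Equation : Arrow}, formula \eqref{Equation : Cocycle} gives
\begin{equation}
\Phi_{\varphi'}(y,\ell+\hat{c}(x,y))=\big(\gamma\varphi(x),\ [\gamma]+\psi_{\varphi}(x)+\ell,\ p(x)\big)=\gamma\,\Phi_{\varphi}(x,\ell).
\end{equation}
Therefore the maps $\Phi_{\varphi}$ generate an equivalence from $\mathcal{H}_{Z}$ over $U$ to the action of $\Gamma$ on $X \times U$. By Lemma \ref{Lemma : New type}, $Z$ is a $K$-extension of type $(G',\Gamma')$.
\end{proof}

\section{Integrality and polycyclic groups}

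We use the following facts from \cite{Segal}. Subgroups, quotients and extensions of polycyclic groups are polycyclic. Virtually polycyclic groups are finitely presented, and they are polycyclic if they are solvable. Solvable subgroups of $\GL(m;\mathbb{Z})$ are polycyclic by a theorem of Mal'cev. We also note two consequences.

First, let $\Delta$ be a finitely generated subgroup of a connected Lie group such that $\Ad(\Delta)$ is virtually polycyclic. Then $\Delta$ is virtually polycyclic. Indeed, the kernel of $\Ad|_{\Delta}$ is the normal closure of a finite set and is central, so it is finitely generated abelian.

Second, a virtually polycyclic dense subgroup of a connected Lie group is polycyclic. Indeed, its subgroups of finite index are dense, so the Lie group is solvable.

\begin{lem}[Nozawa {\cite[Section 4]{Nozawa}}]\label{Lemma : Integrality}
Let $\Gamma$ be a dense polycyclic subgroup of a connected and simply connected Lie group $G$. For $a \in \Aut(G,\Gamma)$, the eigenvalues of $a$ on $\Lie(G)$ are algebraic integers.
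\end{lem}

The converse for inner automorphisms is a standard fact on linear groups. We include the proof.

\begin{lem}\label{Lemma : Converse}
Let $\Delta$ be a finitely generated solvable subgroup of a connected Lie group $G$. If the eigenvalues of $\Ad(\delta)$ are algebraic integers for all $\delta \in \Delta$, then $\Delta$ is polycyclic.
\end{lem}

\begin{proof}
By the Lie--Kolchin theorem, a subgroup $\Delta_{1}$ of finite index in $\Ad(\Delta)$ is upper triangular in some basis of $\Lie(G) \otimes \mathbb{C}$. Choose a finite symmetric generating set of $\Delta_{1}$. The ring $\mathfrak{o}$ generated by the diagonal entries of the generators is a finitely generated $\mathbb{Z}$-module. Every entry of a product of generators is an $\mathfrak{o}$-linear combination of products of at most $\dim G$ off-diagonal entries of generators. So the $\mathbb{Z}$-span of $\Delta_{1}$ is a free abelian group of finite rank. The solvable group $\Delta_{1}$ acts faithfully on it by multiplication, hence is polycyclic. By the first remark above, $\Delta$ is virtually polycyclic. Being solvable, it is polycyclic.
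\end{proof}

\section{Proof of Theorem \ref{Theorem : Solvable}}

Let $P$ be a $K$-extension. We call an equivariant bundle $Z$ over $P$ \emph{Euclidean} if its fiber is diffeomorphic to a Euclidean space. Suppose that $Z$ is Euclidean and is itself a $K$-extension, and that $Z'$ is a Euclidean equivariant bundle over $Z$. Then $Z'$ is a Euclidean equivariant bundle over $P$. Indeed, an action of $R \times_{P} Z$ on $Z'$ gives an action of $R$, and $Z'$ is trivial over the contractible manifold $Z|_{O}$ for every ball $O$ in $P$.

\begin{prop}\label{Proposition : Descent}
Let $\mathcal{H}$ and $P$ be as in Theorem \ref{Theorem : Structure}, and let $K=O(q)$. Suppose that a Euclidean equivariant bundle over $P$ with fiber $\mathbb{R}^{m}$ is a $K$-extension of type $(G_{1},\Gamma_{1})$, where $\Gamma_{1}$ is polycyclic of Hirsch length $r$. Then $\mathcal{H}$ has a closed classifying orbifold for which $E$ is a fiber bundle with fiber $\mathbb{R}^{d}$, where $d=m+r-\dim G_{1}$.
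\end{prop}

\begin{proof}
The group $G_{1}$ is solvable, and all subquotients of $\Gamma_{1}$ are finitely generated. So we can apply Proposition \ref{Proposition : Abelianization} successively along the derived series of $G_{1}$. The ranks which occur add up to $r$. We obtain an equivariant bundle $Z$ over $P$ with fiber $\mathbb{R}^{d}$ which is a $K$-extension of type $(\{e\},\{e\})$ over a closed manifold $W'$. For this type, the definition says that $Z \longrightarrow W'$ is a surjective local diffeomorphism and that the groupoid of germs of $\mathcal{H}_{Z}$ is the closed submanifold $Z \times_{W'} Z$ of $Z \times Z$.

The group $K$ acts freely on $P$, hence on $Z$. The quotient $E=Z/K$ is a fiber bundle over $T=P/K$ with fiber $\mathbb{R}^{d}$. Let $g \in \mathcal{G}$, and let $x$ be a frame at its source. Then $(x,g_{*}x)$ belongs to $R$ and maps $Z_{x}$ to $Z_{g_{*}x}$. Since the actions of $R$ and $K$ are compatible, this defines a smooth action of $\mathcal{G}$ on $E$.

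Let $C \subset E$ be compact, and let $\widetilde{C}$ be its preimage in $Z$, which is compact too. The set of pairs $(g,\xi) \in \mathcal{G} \times_{T} E$ with $\xi \in C$ and $g\xi \in C$ is a continuous image of the compact set $(Z \times_{W'} Z) \cap (\widetilde{C} \times \widetilde{C})$. Hence the action is proper. The quotient $E/\mathcal{G}=W'/K$ is compact.
\end{proof}

\begin{lem}\label{Lemma : Necessity}
If a cocompact Riemannian pseudogroup with structural pair $(G,\Gamma)$ has a closed classifying orbifold, then $\Gamma$ acts freely, properly and cocompactly on a manifold which is homotopy equivalent to $G$.
\end{lem}

\begin{proof}
Let $P_{w}$ be a fiber of $p \colon P \longrightarrow W$, let $R_{w}$ be the restriction of $R$ to $P_{w}$, and put $Z=E \times_{T} P_{w}$. The projection $Z \longrightarrow E$ is a proper map, and $P_{w}$ is a union of orbits. So the free action of $R_{w}$ on $Z$ is proper, and $F=Z/R_{w}$ is a closed manifold. Fix an atlas near $w$. The germs of the restrictions of its charts to $P_{w}$ form a covering $\mathcal{C}$ of $P_{w}$ with group $\Gamma$, on which $R_{w}$ acts. Then $X=(\mathcal{C} \times_{P_{w}} Z)/R_{w}$ is a covering of $F$ with group $\Gamma$.

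Evaluation of germs defines a $\Gamma$-equivariant submersion $D \colon X \longrightarrow G$. The germs with a given value form a single free orbit of $R_{w}$. Hence each fiber of $D$ is diffeomorphic to a fiber of $E$, and is contractible. The left invariant vector fields on $G$ lift to $\Gamma$-invariant vector fields on $X$, which are complete because $F$ is compact. Their flows trivialize $D$ locally. So $D$ is a fiber bundle with contractible fiber, and thus a homotopy equivalence.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Theorem : Solvable}]
If $\Gamma$ is polycyclic, we apply Proposition \ref{Proposition : Descent} to $P$ itself, with $m=0$. This gives (1) and the last assertion.

Assume (1). A simply connected solvable Lie group is contractible. By Lemma \ref{Lemma : Necessity}, $\Gamma$ is the fundamental group of a closed aspherical manifold, and hence a Poincar\'{e} duality group. Solvable Poincar\'{e} duality groups are polycyclic by a theorem of Bieri \cite{Bieri}. This gives (2).

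Finally, (2) implies (3) by Lemma \ref{Lemma : Integrality} applied to $\Int(\gamma)$, and (3) implies (2) by Lemma \ref{Lemma : Converse}.
\end{proof}

\section{Proof of Theorem \ref{Theorem : Homogeneous}}

In this section, ``semisimple'' means connected and semisimple with trivial center and without compact factors. The trivial group is allowed. For a connected Lie group $\widehat{G}$, let $\widehat{N}$ be the kernel of the projection to its largest semisimple quotient. We use the following theorems on lattices.

\begin{enumerate}
\item[(a)] If $\widehat{\Gamma}$ is a uniform lattice in $\widehat{G}$, then $\widehat{\Gamma} \cap \widehat{N}$ is a virtually polycyclic uniform lattice in $\widehat{N}$, and the image of $\widehat{\Gamma}$ in $\widehat{G}/\widehat{N}$ is a uniform lattice (see Chapters V and VIII of \cite{Raghunathan}, and \cite{Geng}).
\item[(b)] A uniform lattice in a semisimple group is Zariski dense (Borel; see Chapter V of \cite{Raghunathan}). In particular its normalizer is discrete, a connected Lie subgroup normalized by it is normal, and two continuous homomorphisms to a semisimple group which agree on it are equal.
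\item[(c)] If a uniform lattice in a semisimple group does not project discretely to any factor isomorphic to $\PSL(2;\mathbb{R})$, then each of its automorphisms extends to the semisimple group (Mostow \cite{Mostow}).
\end{enumerate}

Let $f \colon \widehat{G} \longrightarrow G$ be surjective with $f(\widehat{\Gamma})=\Gamma$. The image of $\ker f$ in $\widehat{G}/\widehat{N}$ is normal, hence is a product $S_{0}$ of simple factors. Put $N=f(\widehat{N})$ and $S=G/N$. Then
\begin{equation}
\widehat{G}/\widehat{N}=S \times S_{0}.
\end{equation}
Since $G$ has no compact simple quotient, $N^{0}$ is the radical of $G$ and $N/N^{0}$ is the center of $G/N^{0}$. So $N$ is solvable and invariant under $\Aut(G)$. Since $N^{0}$ is simply connected and solvable, its closed connected subgroups are simply connected. Put $\Delta=\Gamma \cap N$.

\begin{lem}\label{Lemma : Lattice}
There is a decomposition $S_{0}=S_{1} \times S_{2}$ such that the image $\Lambda_{1}$ of $\widehat{\Gamma}$ in $S \times S_{1}$ is a uniform lattice, projects densely to $S_{1}$, and projects isomorphically onto the dense subgroup $\Gamma/\Delta$ of $S$. Moreover $\Delta$ is polycyclic.
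\end{lem}

\begin{proof}
Let $\Lambda_{0}$ be the image of $\widehat{\Gamma}$ in $S \times S_{0}$. It is a uniform lattice by (a). Let $S_{1}$ be the identity component of the closure of its projection to $S_{0}$. By (b), $S_{1}$ is normal, and we can write $S_{0}=S_{1} \times S_{2}$. The projection of $\Lambda_{0}$ to $S_{1}$ is dense, and the projection to $S_{2}$ is discrete. So $\Lambda_{0} \cap (S \times S_{1})$ is a uniform lattice in $S \times S_{1}$. It is normalized by $\Lambda_{1}$, which is therefore a uniform lattice by (b). It follows that $\Lambda_{0} \cap S_{2}$ is a uniform lattice in $S_{2}$. The discrete group $\Lambda_{1} \cap S_{1}$ is normalized by a dense subgroup of $S_{1}$. Hence it is central in $S_{1}$, and so trivial. This proves the first assertion, and shows that $\Lambda_{0} \cap S_{0}=\Lambda_{0} \cap S_{2}$.

The group $\Delta$ is the image under $f$ of the preimage of $\Lambda_{0} \cap S_{0}$ in $\widehat{\Gamma}$. Both $\Lambda_{0} \cap S_{0}$ and $\widehat{\Gamma} \cap \widehat{N}$ are finitely generated. So $\Delta$ is finitely generated, and it is solvable because $N$ is.

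Put $\Delta_{0}=f(\widehat{\Gamma} \cap \widehat{N})$, and let $D$ be its closure. By (a), $\Delta_{0}$ is a polycyclic normal subgroup of $\Gamma$ and $N/D$ is compact. Since $\Gamma$ is dense, $D$ is normal in $G$. Let $\delta \in \Delta$. We examine $\Ad(\delta)$ on the quotients of the chain $\Lie(D) \subset \Lie(N) \subset \Lie(G)$. It is the identity on $\Lie(G)/\Lie(N)$, because $\delta \in N$. The identity component of $N/D$ is a torus which is normal in the connected group $G/D$, hence central. So $\Ad(\delta)$ is the identity on $\Lie(N)/\Lie(D)$. Finally, $\delta$ normalizes the dense polycyclic subgroup $\Delta_{0} \cap D^{0}$ of $D^{0}$. By Lemma \ref{Lemma : Integrality}, its eigenvalues on $\Lie(D)$ are algebraic integers. Now Lemma \ref{Lemma : Converse} shows that $\Delta$ is polycyclic.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Theorem : Homogeneous}]
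Let $a \in \Aut(G,\Gamma)$. It induces an automorphism $a_{S}$ of $S$ which preserves $\Gamma/\Delta$, and hence an automorphism of $\Lambda_{1}$. The lattice $\Lambda_{1}$ projects densely to each simple factor of $S \times S_{1}$. By (c) and (b), this automorphism has a unique extension $\tilde{a}$ to $S \times S_{1}$. The homomorphisms $\pr_{S} \circ\, \tilde{a}$ and $a_{S} \circ \pr_{S}$ agree on $\Lambda_{1}$, so they are equal. Thus $\tilde{a}$ preserves $S_{1}$, and we get a homomorphism $\Aut(G,\Gamma) \longrightarrow \Aut(S_{1})$.

Let $Y$ be the symmetric space of $S_{1}$, regarded as the space of its maximal compact subgroups. It is diffeomorphic to a Euclidean space, and $\Aut(G,\Gamma)$ acts on it through $\Aut(S_{1})$. Let $\theta$ be the composite $\Gamma \longrightarrow \Gamma/\Delta \cong \Lambda_{1} \longrightarrow S_{1}$. By the uniqueness of the extension, $\Int(\gamma)$ acts on $Y$ as $\theta(\gamma)$. Let $P$ be the frame bundle, and consider the Euclidean equivariant bundle $Y_{P}$ of Lemma \ref{Lemma : Associated bundle}. An atlas over $U$ makes its pseudogroup equivalent to the action
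\begin{equation}
\gamma(g,y,u)=(\gamma g,\theta(\gamma)y,u)
\end{equation}
of $\Gamma$ on $G \times Y \times U$.

Embed $\Gamma$ in $G \times S_{1}$ by $\gamma \longmapsto (\gamma,\theta(\gamma))$, and let $J$ be its closure. We verify the assumptions of Lemma \ref{Lemma : New type} for $X=G \times Y$. The action of $J$ is proper, since $J$ is closed and $G \times S_{1}$ acts properly. The image of $J$ in $S \times S_{1}$ is the discrete group $\Lambda_{1}$. An element of $J$ with a fixed point has the form $(e,s)$. Then $s$ lies in $\Lambda_{1} \cap S_{1}$, which is trivial. So the action is free. The homomorphism $\widehat{G} \longrightarrow G \times S_{1}$ is surjective, because $\ker f$ projects onto $S_{1}$, and it maps $\widehat{\Gamma}$ into $J$. So $J \backslash X$ is compact. Finally, the discreteness of $\Lambda_{1}$ gives $J^{0} \subset N^{0} \times \{e\}$. Hence $J^{0}$ is simply connected, and $\Gamma \cap J^{0}$ is contained in $\Delta$.

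By Lemma \ref{Lemma : New type}, $Y_{P}$ is an $O(q)$-extension of type $(J^{0},\Gamma \cap J^{0})$. By Lemma \ref{Lemma : Lattice}, $\Gamma \cap J^{0}$ is polycyclic. The theorem follows from Proposition \ref{Proposition : Descent}.
\end{proof}

\section{Proof of the Corollaries}

\begin{proof}[Proof of Corollary \ref{Corollary : Manifolds}]
If $\Gamma$ is polycyclic, then $G$ is solvable. So in both cases $\mathcal{H}$ has a closed classifying orbifold, given by some $E$. Let $\Sigma$ be the Stiefel manifold of orthonormal $q$-frames in $\mathbb{R}^{q+k+1}$. It is closed and $k$-connected, and $O(q)$ acts freely on it. The groupoid $\mathcal{G}$ acts on
\begin{equation}
E'=E \times_{T} \big((P \times \Sigma)/O(q)\big).
\end{equation}
This action is proper and cocompact, because $E' \longrightarrow E$ is an equivariant fiber bundle with compact fiber. A germ which fixes a point of $E'$ fixes a frame, and is therefore an identity germ. So $E'/\mathcal{G}$ is a closed manifold. The fibers of the submersion $E' \longrightarrow T$ are $k$-connected. As for $E$, they project to the leaves of a foliation with holonomy pseudogroup $\mathcal{H}$, and they are the holonomy covers of these leaves.

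The stabilizer of a point of $E$ is a finite subgroup of an isotropy group of $\mathcal{G}$. If the isotropy groups are torsion free, the action on $E$ is thus free. Conversely, if $\mathcal{H}$ has a closed classifying manifold, then each isotropy group acts freely and properly on a contractible manifold. Such a group is torsion free.
\end{proof}

Recall that $\mathcal{H}$ is \emph{compactly generated} if there is a relatively compact open set $T_{0} \subset T$ meeting every orbit such that $\mathcal{H}|_{T_{0}}$ is generated by finitely many elements $h_{i}$, each of which extends to an element $\tilde{h}_{i}$ of $\mathcal{H}$ defined on a neighborhood of the closure of its domain. This property is invariant under equivalence \cite{Haefliger 4}. We take $\{h_{i}\}$ to be symmetric. The growth of an orbit is that of its intersection with $T_{0}$ for the word metric. The following lemma is well known.

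\begin{lem}\label{Lemma : Compact generation}
A compactly generated Riemannian pseudogroup is cocompact, and its group $\Gamma$ is finitely generated.
\end{lem}

\begin{proof}
Choose $\varepsilon>0$ smaller than the injectivity radius on the closure of $T_{0}$, and such that $\tilde{h}_{i}$ is defined on the ball $B(t,\varepsilon)$ whenever $h_{i}$ is defined at $t$. Then $\tilde{h}_{i}$ maps $B(t,\varepsilon)$ onto $B(h_{i}(t),\varepsilon)$. By induction on the word length, every germ of $\mathcal{H}|_{T_{0}}$ at $t$ extends in $\mathcal{H}$ to $B(t,\varepsilon)$. Every point of $T$ has a neighborhood which an element of $\mathcal{H}$ maps into $T_{0}$. Hence $\mathcal{H}$ is complete. The closure of $T_{0}$ projects onto the space of orbit closures, which is therefore compact.

Lifting the $h_{i}$ to the frame bundle and restricting them to an orbit closure, we see that the action of $\Gamma$ on $G$ is compactly generated. Each generator involves only finitely many elements of $\Gamma$, since it extends over a compact set. So a finitely generated subgroup of $\Gamma$ contains $\Gamma \cap \Omega\Omega^{-1}$ for some nonempty open set $\Omega \subset G$. This set generates $\Gamma$, because $\Gamma$ is dense and $G$ is connected.
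\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary : Haefliger}]
By Lemma \ref{Lemma : Compact generation}, Theorem \ref{Theorem : Solvable} and Corollary \ref{Corollary : Manifolds}, we only have to show that the finitely generated group $\Gamma$ is polycyclic. In case (1), this holds because $\Gamma$ is nilpotent.

We reduce case (2) to case (1), as Carri\`{e}re \cite{Carriere} does for foliations. Suppose that $G$ is not nilpotent. By a theorem of Breuillard and Gelander \cite{Breuillard Gelander}, $\Gamma$ has exponential local growth. This means that there are a finite set $Q \subset \Gamma$ and a compact neighborhood $\Omega$ of $e$ such that the number of endpoints of sequences $e=g_{0},g_{1},\ldots,g_{j}$ in $\Omega$, with $j \leq n$ and $g_{i+1}g_{i}^{-1} \in Q$, grows exponentially in $n$. By Baire's theorem, some $t \in T_{0}$ has trivial isotropy group. Let $x$ be a frame at $t$, and choose an atlas in which some chart maps $x$ to $e$. Restrict the charts to the orbit closure of $x$. Cover $\Omega$ by finitely many compact sets $C_{\alpha}$, each contained in the image of a chart $\varphi_{\alpha}$ whose domain lies over $T_{0}$. To each $g \in \Gamma \cap \Omega$ assign a point $x(g)=\varphi_{\alpha}^{-1}(g)$ with $g \in C_{\alpha}$. This map takes values in the orbit of $x$ and has fibers of bounded cardinality. The germs $(x(g),x(sg))$, for $s \in Q$ and $g, sg \in \Gamma \cap \Omega$, lie in a compact subset of the groupoid over $T_{0}$. Word length is locally bounded on this groupoid, so their word lengths are bounded. Hence the orbit of $x$ grows exponentially. It projects injectively to the orbit of $t$, which contradicts (2).

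In case (3), consider the Molino sheaf of $\mathcal{H}$ (see \cite{Salem 1}, \cite{Salem 2}). It is a locally constant $\mathcal{H}$-equivariant sheaf on $T$, and thus defines a representation of $\pi_{1}\mathcal{H}$ on $\Lie(G)$. On an orbit closure in the frame bundle, it corresponds to the sheaf of right invariant vector fields on $G$, on which $\Gamma$ acts by $\Ad$. So the image of this representation contains $\Ad(\Gamma)$, which is therefore virtually polycyclic. By the two remarks at the beginning of Section 4, $\Gamma$ is polycyclic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary : Pullback}]
The holonomy pseudogroup $\mathcal{H}$ of $\mathcal{F}$ is compactly generated, its orbits have the growth of the leaves, and $\pi_{1}\mathcal{H}$ is a quotient of $\pi_{1}M$ (see \cite{Haefliger 4}, \cite{Salem 2}). By the previous proof, $\Gamma$ is polycyclic. Take $E$ as in Theorem \ref{Theorem : Solvable}. Let $M'$ be the manifold of germs of distinguished submersions from $M$ to $T$. Then $\mathcal{G}$ acts freely on $M'$ with quotient $M$, and $(M' \times_{T} E)/\mathcal{G}$ is a fiber bundle over $M$ with fiber $\mathbb{R}^{d}$. A smooth section of this bundle is a $\mathcal{G}$-equivariant map $M' \longrightarrow E$ over $T$. It induces a map $M \longrightarrow E/\mathcal{G}$, under which the distinguished submersions of the classifying foliation pull back to those of $\mathcal{F}$.
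\end{proof}

\section{Examples}

\subsection{A hyperbolic monodromy}

Let $\lambda>1$ be a quadratic unit of norm $1$. Let $\mathcal{H}$ be generated by the isometries $z \longmapsto \lambda z$ and $z \longmapsto z+1$ of the hyperbolic upper half plane. The space of orbit closures is a circle, and the structural pair is $(\mathbb{R},\mathbb{Z}[\lambda])$. In Proposition \ref{Proposition : Abelianization}, we have $V=\mathbb{R}^{2}$, and $L$ is the line on which $\lambda$ acts by its conjugate $\lambda^{-1}$. The construction yields the mapping torus of the multiplication by $\lambda$ on $V/\mathbb{Z}[\lambda]$, foliated by the lines parallel to $L$. This is the Riemannian flow of Carri\`{e}re \cite{Carriere 2}.

\subsection{Polycyclic groups of isometries}

Let $\Pi$ be a virtually polycyclic group of isometries of a connected complete Riemannian manifold $T$, and assume that its closure $\overline{\Pi}$ acts cocompactly. For the pseudogroup generated by $\Pi$, the group $G$ is the universal cover of $\overline{\Pi}{}^{0}$, and $\Gamma$ is the preimage of $\Pi \cap \overline{\Pi}{}^{0}$. So $\Gamma$ is polycyclic, and Theorem \ref{Theorem : Solvable} applies. For instance, let $\Pi$ be generated by an irrational rotation of $S^{2}$ and the half turn about the same axis. Then $G=\mathbb{R}$ and $\Gamma \cong \mathbb{Z}^{2}$, so there is a closed classifying orbifold of dimension $3$. The isotropy groups at the poles have torsion. By Corollary \ref{Corollary : Manifolds}, there is no closed classifying manifold.

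\subsection{Realizable pseudogroups without closed classifying orbifolds}

Meigniez \cite{Meigniez 1} constructed Lie foliations on closed manifolds whose holonomy groups are dense in the group of orientation preserving affine maps of the line and are not polycyclic. By Theorem \ref{Theorem : Solvable}, their holonomy pseudogroups have no closed classifying orbifolds. Thus, for solvable $G$, polycyclicity characterizes the existence of a classifying foliation, but not realizability.

\subsection{Compact simple quotients}\label{Section : Compact quotients}

Let $\Gamma$ be a dense free subgroup of rank $2$ in $G=\SU(2)$. Choose a closed surface group in $\PSL(2;\mathbb{R})$ which is a uniform lattice, and a homomorphism from it onto $\Gamma$. The graph of this homomorphism is a uniform lattice in $\PSL(2;\mathbb{R}) \times G$, so $(G,\Gamma)$ is homogeneous. Suppose that the action of $\Gamma$ on $G$ has a closed classifying orbifold. By Lemma \ref{Lemma : Necessity}, $\Gamma$ acts freely, properly and cocompactly on a manifold $X$ homotopy equivalent to $S^{3}$. By Poincar\'{e} duality, $H^{1}_{c}(X;\mathbb{R})$ is finite dimensional, so $X$ has finitely many ends. But $X$ has as many ends as $\Gamma$, which has infinitely many. Hence Theorem \ref{Theorem : Homogeneous} fails without the assumption on $G$.

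\begin{thebibliography}{99}

\bibitem{Bieri} R. Bieri, \emph{Gruppen mit Poincar\'{e}-Dualit\"{a}t}, Comment. Math. Helv. 47 (1972), 373--396.

\bibitem{Breuillard Gelander} E. Breuillard and T. Gelander, \emph{A topological Tits alternative}, Ann. of Math. (2) 166 (2007), 427--474.

\bibitem{Carriere 2} Y. Carri\`{e}re, \emph{Flots riemanniens}, Ast\'{e}risque 116 (1984), 31--52.

\bibitem{Carriere} Y. Carri\`{e}re, \emph{Feuilletages riemanniens \`{a} croissance polyn\^{o}miale}, Comment. Math. Helv. 63 (1988), 1--20.

\bibitem{Geng} A. Geng, \emph{When are radicals of Lie groups lattice-hereditary?}, New York J. Math. 21 (2015), 321--331.

\bibitem{Ghys} \'{E}. Ghys, \emph{Riemannian foliations: examples and problems}, Appendix E in \cite{Molino}.

\bibitem{Haefliger 1} A. Haefliger, \emph{Groupo\"{\i}des d'holonomie et classifiants}, Ast\'{e}risque 116 (1984), 70--97.

\bibitem{Haefliger 2} A. Haefliger, \emph{Pseudogroups of local isometries}, Differential geometry (Santiago de Compostela, 1984), Res. Notes in Math. 131, Pitman, 1985, 174--197.

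\bibitem{Haefliger 3} A. Haefliger, \emph{Leaf closures in Riemannian foliations}, A f\^{e}te of topology, Academic Press, 1988, 3--32.

\bibitem{Haefliger 4} A. Haefliger, \emph{Foliations and compactly generated pseudogroups}, Foliations: geometry and dynamics (Warsaw, 2000), World Scientific, 2002, 275--295.

\bibitem{Haefliger Porto} A. Haefliger and A. M. Porto F. Silva, \emph{On locally trivial extensions of topological spaces by a pseudogroup}, arXiv:1706.01551.

\bibitem{Haefliger Salem} A. Haefliger and \'{E}. Salem, \emph{Riemannian foliations on simply connected manifolds and actions of tori on orbifolds}, Illinois J. Math. 34 (1990), 706--730.

\bibitem{Meigniez 1} G. Meigniez, \emph{Feuilletages de Lie r\'{e}solubles}, Ann. Fac. Sci. Toulouse Math. (6) 4 (1995), 801--817.

\bibitem{Meigniez 2} G. Meigniez, \emph{A compactly generated pseudogroup which is not realizable}, J. Math. Soc. Japan 62 (2010); arXiv:0909.1019.

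\bibitem{Molino} P. Molino, \emph{Riemannian foliations}, Progress in Mathematics 73, Birkh\"{a}user, 1988.

\bibitem{Mostow} G. D. Mostow, \emph{Strong rigidity of locally symmetric spaces}, Annals of Mathematics Studies 78, Princeton University Press, 1973.

\bibitem{Nozawa} H. Nozawa, \emph{Rigidity of the \'{A}lvarez class}, Manuscripta Math. 132 (2010); arXiv:0909.1125.

\bibitem{Raghunathan} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Salem 1} \'{E}. Salem, \emph{Une g\'{e}n\'{e}ralisation du th\'{e}or\`{e}me de Myers--Steenrod aux pseudogroupes d'isom\'{e}tries}, Ann. Inst. Fourier 38 (1988), no. 2, 185--200.

\bibitem{Salem 2} \'{E}. Salem, \emph{Riemannian foliations and pseudogroups of isometries}, Appendix D in \cite{Molino}.

\bibitem{Segal} D. Segal, \emph{Polycyclic groups}, Cambridge Tracts in Mathematics 82, Cambridge University Press, 1983.

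\end{thebibliography}

\end{document}
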